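\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mlemma}[theorem]{Main Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\proof}{\emph{Proof.~}}
\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\Ch}{\mathrm{Ch}}

\begin{document}

\title{\bf A Characterization of Intersections of Apartments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the subcomplexes in which a given apartment of a building meets the other apartments. There is no
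assumption on the type or on the thickness of the building. In a thick building, a convex subcomplex of the
apartment occurs if and only if the link of one of its maximal simplices has no join factor consisting of three
vertices, and it is always an intersection of three apartments. Abramenko and Van Maldeghem had settled the case
in which all panels lie in at least four chambers. For thick buildings of any type we also determine the convex
subcomplexes that occur in every system of apartments containing the given one.
\end{abstract}

\section{Introduction}

The apartments of a building are convex, so two of them always meet in a convex subcomplex of each. Abramenko and
Van Maldeghem \cite{AVM} studied the converse. They proved that in a thick building every convex \emph{chamber}
subcomplex of an apartment $\Sigma$ has the form $\Sigma\cap\Sigma'$ for some apartment $\Sigma'$, a fact used by
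Schulz \cite{Schulz} in his work on hemisphere complexes. Their main theorem extends this to convex subcomplexes
of all dimensions, provided that every panel lies in at least four chambers. They also observed that, in a thick
building, a panel with exactly three chambers produces a counterexample, namely a wall through that panel.

This observation does not tell us which lower dimensional subcomplexes do occur when such panels are present. That
is the situation for the buildings of split groups over $\mathbb{F}_2$, for their Bruhat--Tits buildings over
$\mathbb{Q}_2$, and for split Kac--Moody groups over $\mathbb{F}_2$. For thick spherical buildings it is known that
each simplex is an intersection of finitely many apartments, see for instance \cite{KW}, but we are not aware of a
criterion for two apartments to suffice.

In the present paper we answer the question for all buildings, thick or not. In the thick case there is a single
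obstruction: a wall with three chambers per panel which contains the subcomplex and is perpendicular to all other
walls containing it. The proof in \cite{AVM} lowers the dimension of the intersection one step at a time. With
three chambers per panel the intermediate subcomplexes need not be intersections of two apartments, so we proceed
differently. We reduce the problem in one step to the existence of disjoint apartments in a link, and we find
these with the help of a wall that avoids all vertices of a chamber.

Arbitrary systems of apartments are also considered in \cite{AVM}. There it is shown, in combination with a result
of Caprace \cite{Cap}, that all finite convex chamber subcomplexes of apartments of a thick building are
intersections of two apartments in all systems precisely when each component of the type is spherical or affine.
Lower dimensional subcomplexes are treated for such types under the four-chamber hypothesis. Keeping one of the
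two apartments fixed, we decide the question for each individual subcomplex, in thick buildings of every type.

The paper is organized as follows. Section~\ref{MR} contains the notation and the main results. In
Section~\ref{constructions} we construct apartments through the support of a simplex. Section~\ref{complete}
deals with the complete system of apartments, and Section~\ref{incomplete} with the other systems.

\section{Preliminaries and Main Results}\label{MR}

Our general reference is \cite{AB}. Throughout, $\Delta$ is a building of type $(W,S)$, with $S$ finite, viewed as
a simplicial complex and not assumed to be thick. Its Weyl distance is $\delta$. Unless a system of apartments is
specified, an apartment is any member of the complete system. All subcomplexes contain the empty simplex, and two
of them are called \emph{disjoint} if they have no common vertex.

A subcomplex of an apartment $\Sigma$ is \emph{convex} if it is the intersection of a (possibly empty) family of
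roots of $\Sigma$. The intersection of $\Sigma$ with any apartment is convex. The convex hull $\conv(C,D)$ of two
chambers of $\Sigma$ is the intersection of the roots containing both. It is finite and lies in every apartment
containing $C$ and $D$. The \emph{support} $\supp_\Sigma A$ of a simplex $A\in\Sigma$ is the intersection of the
walls of $\Sigma$ containing $A$; for a chamber it is $\Sigma$.

The \emph{thickness} of a panel is the number of chambers containing it. All panels of a wall have the same
thickness (see Proposition~\ref{roots}), which we call the thickness of the wall. A wall is \emph{thick} if its
thickness is at least $3$. Two distinct walls of an apartment are \emph{perpendicular} if their reflections commute.

We write $\Delta_A$ and $\Sigma_A$ for the links of $A$ in $\Delta$ and $\Sigma$, and we identify the chambers of
$\Delta_A$ with the chambers of $\Delta$ containing $A$. If $A$ has cotype $J$, then $\Delta_A$ is a building of
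type $(W_J,J)$. It is the join of irreducible buildings, its \emph{factors}, one for each connected component of
the diagram of $J$. Its apartments are the joins of apartments of the factors.

We now fix an apartment $\Sigma$, a convex subcomplex $\kappa$ of $\Sigma$ and a maximal simplex $A$ of $\kappa$,
and we put
$$L=\supp_\Sigma A,\qquad \Delta_A=\Gamma_1*\cdots*\Gamma_n,\qquad \Sigma_A=\Lambda_1*\cdots*\Lambda_n,$$
where $\Gamma_1,\ldots,\Gamma_n$ are the factors of $\Delta_A$ and $\Lambda_i$ is an apartment of $\Gamma_i$. If
$A$ is a chamber, then $n=0$. If $\kappa$ has no vertices, then $A=\emptyset$ and $\Delta_A=\Delta$. By
Proposition~\ref{support} below, $L$ is the intersection of all walls of $\Sigma$ containing $\kappa$.

We call $\kappa$ \emph{exceptional} if some $\Gamma_i$ is a building of rank one with exactly three vertices.
Equivalently, some wall of $\Sigma$ of thickness $3$ contains $\kappa$ and is perpendicular to all other walls of
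$\Sigma$ containing $\kappa$. We first state the answer for thick buildings.

\begin{theorem}\label{thick}
Let $\Delta$ be thick. There is an apartment $\Sigma'$ with $\kappa=\Sigma\cap\Sigma'$ if and only if $\kappa$ is
not exceptional. In all cases there are apartments $\Sigma',\Sigma''$ with $\kappa=\Sigma\cap\Sigma'\cap\Sigma''$.
\end{theorem}

If every panel lies in at least four chambers, then no subcomplex is exceptional, and we recover
\cite[Theorem~2.3]{AVM}. For a new example, take the building of subspaces of $\mathbb{F}_2^m$. The vertex given
by a subspace of dimension $k$ is the intersection of two apartments if and only if $k\neq2$ and $k\neq m-2$.

For arbitrary buildings the answer reads as follows.

\begin{theorem}[First Main Result]\label{mr1}
Let $\Delta$ be any building. There is an apartment $\Sigma'$ with $\kappa=\Sigma\cap\Sigma'$ if and only if the
following three conditions hold.
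\begin{itemize}
\item[\rm(a)] $\kappa$ is the intersection of $L$ and a family of roots of $\Sigma$ with thick walls.
\item[\rm(b)] If $\Gamma_i$ is spherical, then each vertex of $\Lambda_i$ lies outside some thick wall of
$\Lambda_i$, and no wall of $\Lambda_i$ of thickness $3$ is perpendicular to all other thick walls of $\Lambda_i$.
\item[\rm(c)] If $\Gamma_i$ is not spherical, then some thick wall of $\Gamma_i$ is disjoint from $\Lambda_i$.
\end{itemize}
\end{theorem}

\begin{remark}\rm
When $\Delta_A$ is spherical, the criterion involves only the thicknesses of the walls of $\Sigma$. Condition~(c),
which always holds in thick buildings, refers to walls outside $\Sigma$, and this cannot be avoided. Compare a
line $\Sigma$ in the $3$-regular tree with the same line in the tree obtained by attaching a ray to each of its
vertices. All walls of $\Sigma$ have thickness $3$ in both trees, but only the first has an apartment disjoint from
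$\Sigma$.
\end{remark}

We turn to arbitrary systems of apartments. We say that a pair $(C,D)$ of chambers of $\Sigma$ \emph{encloses}
$\kappa$ if $\kappa\subseteq\conv(C,D)$ and $\kappa$ is the intersection of $L$ and a family of roots of $\Sigma$
none of which contains both $C$ and $D$. This notion depends only on the Coxeter complex $\Sigma$.

\begin{theorem}[Second Main Result]\label{mr2}
Let $\Delta$ be thick and $\kappa\neq\Sigma$. The following are equivalent.
\begin{itemize}
\item[\rm(I)] Every system of apartments of $\Delta$ that contains $\Sigma$ has a member $\Sigma'$ with
$\kappa=\Sigma\cap\Sigma'$.
\item[\rm(II)] $\kappa$ is not exceptional, and some pair of chambers of $\Sigma$ encloses $\kappa$.
\end{itemize}
\end{theorem}

\begin{cor}\label{cor}
Let $\Delta$ be thick and $\kappa\neq\Sigma$.
\begin{itemize}
\item[$(1)$] If each component of $(W,S)$ is spherical or affine, then {\rm(I)} holds if and only if $\kappa$ is
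finite and not exceptional.
\item[$(2)$] If $\Delta$ is irreducible of rank at least $2$, then every system of apartments containing $\Sigma$
has a member disjoint from $\Sigma$.
\end{itemize}
\end{cor}

\section{Constructing apartments}\label{constructions}

We begin with known facts. If two apartments share a chamber, there is a type-preserving isomorphism between them
which fixes their intersection pointwise. An apartment containing a simplex $B$ and a chamber $X$ contains the
projection $\proj_BX$. This is the chamber of the apartment that contains $B$ and is separated from $X$ by no wall
through $B$. The \emph{gate property} says that
$$\delta(X,Y)=\delta(X,\proj_BX)\,\delta(\proj_BX,Y)\quad\mbox{for all chambers }Y\supseteq B.$$

\begin{prop}\label{support}
Every simplex of an apartment is maximal in its support. A convex subcomplex of an apartment is contained in the
support of each of its maximal simplices. In particular, if two apartments $\Sigma_1,\Sigma_2$ contain a simplex
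$B$ and have disjoint links at $B$, then $\Sigma_1\cap\Sigma_2\subseteq\supp_{\Sigma_1}B$.
\end{prop}

\proof See \cite[Proposition~1]{Abr}, or Proposition~3.1 and the proof of Theorem~4.3 in \cite{AVM}. For the last
assertion, note that $B$ is maximal in $\Sigma_1\cap\Sigma_2$. \qed

\begin{prop}\label{star}
A set $\cM$ of chambers lies in an apartment if and only if
\begin{itemize}
\item[$(\star)$] $\delta(X,Z)=\delta(X,Y)\delta(Y,Z)$ for all $X,Y,Z\in\cM$.
\end{itemize}
\end{prop}

\proof See \cite[Proposition~3.4]{AVM}. \qed

\begin{prop}\label{roots}
Let $\alpha$ be a root with wall $M$, and let $P$ be a panel of $M$. Every chamber through $P$ lies in some root
with wall $M$. Two roots with wall $M$ which contain different chambers through $P$ intersect in $M$, and their
union is an apartment. In particular, $\alpha$ and any chamber through $P$ lie in a common apartment, and all
panels of $M$ have the same thickness.
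\end{prop}

\proof See Proposition~3.3, Lemma~3.5 and Corollary~3.6 of \cite{AVM}. For the last claim, choose one root with
wall $M$ for each chamber through $P$. These roots contain pairwise different chambers through any other panel
of $M$. \qed

We also use the realization of an apartment in the Tits cone \cite[Section~2.6]{AB}. Let $V$ be the real vector
space with basis $(e_s)_{s\in S}$ and bilinear form $(e_s,e_t)=-\cos(\pi/m_{st})$, where $m_{st}$ is the order of
$st$. The images of the $e_s$ under $W$ are the \emph{root vectors}. The simplices correspond to cones that
partition a convex cone in $V^*$; the empty simplex corresponds to $\{0\}$ and the vertices to rays. Walls and
roots are given by the conditions $z(e)=0$ and $z(e)\geq0$, for root vectors $e$. Only finitely many walls
strictly separate two given points. Two vertices are \emph{opposite} if their rays are. The support of a vertex
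consists of that vertex and its opposite, if there is one. The next lemma is well known (compare \cite{Deo}).

\begin{lemma}\label{noopp}
The Coxeter complex of an infinite irreducible Coxeter group has no opposite vertices.
\end{lemma}

\proof The linear forms which vanish on all but finitely many root vectors form a $W$-invariant subspace $Z$ of
$V^*$. If $x$ and $-x$ both span vertices, then $x\in Z$, so $Z\neq0$. For $z\in Z$ we have
$z-sz=2z(e_s)\,(e_s,\cdot)$, so $z(e_s)\neq0$ implies $(e_s,\cdot)\in Z$. As the diagram is connected, we get
$(e_s,\cdot)\in Z$ for all $s\in S$. No root vector is orthogonal to all $e_s$. Hence there are only finitely
many root vectors, and $W$ is finite. \qed

We say that a root of $\Sigma$ \emph{cuts} $L$ if it contains $A$ but not $L$. The wall of such a root does not
contain $A$, since otherwise it would contain $L$. So the root contains all chambers of $\Sigma$ through $A$. The
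same terminology applies in any apartment in which $L$ is the support of $A$.

\begin{lemma}\label{transport}
Every chamber $X\supseteq A$ lies in an apartment containing $L$. For every apartment $\Sigma_1\supseteq L$ there
is a type-preserving isomorphism $\theta:\Sigma\to\Sigma_1$ which fixes $L$ pointwise and preserves the thickness
of the wall of each root cutting $L$.
\end{lemma}

\proof Call an apartment $\Sigma_1\supseteq L$ \emph{good} if such a $\theta$ exists. In that case
$L=\supp_{\Sigma_1}A$. Clearly $\Sigma$ is good.

Suppose that $\Sigma_1$ is good and that $\Sigma_2\supseteq L$ shares a chamber $X\supseteq A$ with $\Sigma_1$. We
claim that $\Sigma_2$ is good. Let $\psi:\Sigma_1\to\Sigma_2$ be the isomorphism fixing the intersection, and let
$\alpha$ be a root of $\Sigma_1$ cutting $L$. Choose $B\in L$ outside $\alpha$. The chambers $X$ and $\proj_BX$
belong to $\Sigma_1\cap\Sigma_2$, and only the first lies in $\alpha$. A minimal gallery between them crosses the
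wall of $\alpha$ in a panel of $\Sigma_1\cap\Sigma_2$. This panel is fixed by $\psi$, so the walls of $\alpha$ and
$\psi(\alpha)$ have the same thickness. The claim follows.

Now let $X\supseteq A$ be a chamber of a good apartment $\Sigma_1$, and let $Y$ be a chamber adjacent to $X$ along
a panel $P\supseteq A$. The wall of $\Sigma_1$ through $P$ contains $L$. By Proposition~\ref{roots}, some apartment
contains $Y$ and the root of $\Sigma_1$ that is bounded by this wall and contains $X$. This apartment is good by
the claim. Since $\Delta_A$ is gallery connected, every chamber containing $A$ lies in a good apartment. Using the
claim once more, we see that every apartment containing $L$ is good. \qed

The following lemma is a counterpart for supports of \cite[Lemma~3.7]{AVM}, which concerns walls and is also
proved by checking $(\star)$. For spherical and Euclidean buildings, apartments through a convex set with a
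prescribed link are constructed by metric methods in \cite{AHL}, building on \cite{KL}.

\begin{lemma}\label{link}
Every apartment $\Lambda'$ of $\Delta_A$ is the link of $A$ in some apartment $\Sigma_1$ of $\Delta$ containing $L$.
\end{lemma}

\proof Let $B,B'$ range over the maximal simplices of $L$, one of which is $A$. For a chamber $X\supseteq A$ put
$X_B=\proj_BX$; thus $X_A=X$. By Proposition~\ref{support}, the walls of $\Sigma$ through $B$ are exactly those
through $A$. The group generated by the reflections in these walls fixes $L$ pointwise and is transitive on the
chambers of $\Sigma$ through $A$. So there are elements $w_B\in W$ such that
\begin{equation}\label{eq1}
\delta(X,X_B)=w_B,\qquad \proj_{B'}X_B=X_{B'},\qquad \delta(X_B,X_{B'})=w_B^{-1}w_{B'}
\end{equation}
for all chambers $X\supseteq A$ of $\Sigma$. By Lemma~\ref{transport}, the identities (\ref{eq1}) hold for all
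chambers $X\supseteq A$ of $\Delta$.

Let $X,Y$ be two such chambers. We have $\proj_AY_B=Y$. Applying the gate property at $B$ and at $A$, we find
$$w_B\,\delta(X_B,Y_B)=\delta(X,Y_B)=\delta(X,Y)\,w_B.$$
The gate property at $B'$ now gives
$$\delta(X_B,Y_{B'})=\delta(X_B,X_{B'})\,\delta(X_{B'},Y_{B'})=w_B^{-1}\delta(X,Y)\,w_{B'}.$$
Since the chambers of $\Lambda'$ satisfy $(\star)$, so does the set of all $X_B$ with $X$ a chamber of $\Lambda'$.
Let $\Sigma_1$ be an apartment containing this set. It contains every $B$, and hence $L$. Its link at $A$ is an
apartment of $\Delta_A$ containing $\Lambda'$, and so equals $\Lambda'$. \qed

\section{Complete systems of apartments}\label{complete}

In this section we prove Theorems~\ref{thick} and~\ref{mr1}.

Let $K$ be a convex subcomplex of an apartment $\Sigma_1$, and suppose that $K$ contains a chamber. Then $K$ is a
chamber subcomplex. A root $\alpha$ of $\Sigma_1$ is a \emph{boundary root} of $K$ if there are adjacent chambers
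$Y\in K$ and $Z\in\Sigma_1\setminus K$ with $Y\in\alpha$ and $Z\notin\alpha$. Such a pair determines $\alpha$. So
every family of roots with intersection $K$ includes all boundary roots. Moreover, $K$ is the intersection of its
boundary roots, because a minimal gallery from a chamber of $K$ to a chamber outside $K$ leaves one of them and
does not return to it.

For thick buildings the next result is \cite[Proposition~4.1]{AVM}. The proof given there works in general, and we
recall it.

\begin{prop}\label{chamber}
There is an apartment $\Sigma'$ with $K=\Sigma_1\cap\Sigma'$ if and only if all boundary roots of $K$ have thick
walls.
\end{prop}

\proof If $K=\Sigma_1\cap\Sigma'$ and $Y,Z$ are as above, then $\Sigma'$ supplies a third chamber through the panel
$Y\cap Z$.

Conversely, let $\alpha_j$, $j\in I$, be the distinct boundary roots. For each $j$ choose adjacent chambers
$Y_j\in K$ and $Z_j\in\Sigma_1\setminus\alpha_j$, put $s_j=\delta(Y_j,Z_j)$, and choose a third chamber $Z_j'$
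through $P_j=Y_j\cap Z_j$. For every chamber $X$ of $\alpha_j$ we have
$$\delta(X,Z_j')=\delta(X,Y_j)s_j=\delta(X,Z_j),$$
and this element is longer than $\delta(X,Y_j)$. This applies to the chambers of $K$, and also to $X=Z_i$ for
$i\neq j$. In particular $\delta(Z_i',Y_j)=\delta(Z_i,Y_j)$, and it follows that
$\delta(Z_i',Z_j')=\delta(Z_i,Y_j)s_j=\delta(Z_i,Z_j)$. So the chambers of $K$ together with all $Z_j'$ satisfy
$(\star)$, and they lie in an apartment $\Sigma'$. A chamber of $\Sigma_1\cap\Sigma'$ outside $\alpha_j$ would have
projection $Z_j$ onto $P_j$, whereas $Z_j\notin\Sigma'$. Hence $\Sigma_1\cap\Sigma'=K$. \qed

The next lemma is stated in the strong form needed in Section~\ref{incomplete}.

\begin{mlemma}\label{main}
Suppose that $\kappa=L\cap\bigcap_{\alpha\in\cR}\alpha$, where $\cR$ is a family of roots of $\Sigma$ with thick
walls. Let $X\supseteq A$ be a chamber of $\Sigma$, let $\Lambda'$ be an apartment of $\Delta_A$, and let $E$ be a
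chamber of $\Lambda'$. Then there are an apartment $\Sigma'$ and a type-preserving isomorphism
$\varphi:\Sigma\to\Sigma'$, fixing $\kappa$ pointwise and mapping $X$ to $E$, such that the following hold.
\begin{itemize}
\item[$(1)$] $\Sigma'_A=\Lambda'$ and $\Sigma'\cap L=\kappa$.
\item[$(2)$] If an apartment $\Sigma''$ contains $E$ and, for each $\alpha\in\cR$, a chamber of $\Sigma'$ outside
$\varphi(\alpha)$, then $\Sigma''\cap L\subseteq\kappa$.
\end{itemize}
\end{mlemma}

\proof Discarding the roots that contain $L$, we may assume that all members of $\cR$ cut $L$. By Lemma~\ref{link}
there is an apartment $\Sigma_1\supseteq L$ with link $\Lambda'$ at $A$. Let $\theta:\Sigma\to\Sigma_1$ be as in
Lemma~\ref{transport}. Put
$$K=\bigcap_{\alpha\in\cR}\theta(\alpha),$$
after first composing $\theta$ with a product of reflections in walls through $A$ so that $\theta(X)=E$. We must
check that this adjustment keeps the walls of the roots $\theta(\alpha)$ thick.

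So let $r$ be the reflection in a wall $M\supseteq L$ of $\Sigma_1$. If $M$ is thick, let $\gamma_1,\gamma_2$ be
its two roots in $\Sigma_1$, and let $\gamma_3$ be a third root as in Proposition~\ref{roots}. The composite
$$\gamma_1\cup\gamma_2\to\gamma_1\cup\gamma_3\to\gamma_2\cup\gamma_3\to\gamma_2\cup\gamma_1$$
of the isomorphisms fixing the intersections is $r$. By the proof of Lemma~\ref{transport}, each of the three
preserves the thickness of the walls of roots cutting $L$. Hence the adjustment is harmless when all walls through
$A$ are thick. If some wall through $A$ is not thick, we do not use the adjusted map to define $K$. Instead, let
$g$ be the type-preserving automorphism of $\Sigma$ fixing $A$ with $\theta g(X)=E$. It fixes $L$ pointwise, and we
treat this case at the end of the proof.

Assume for now that $\theta(X)=E$ and that all $\theta(\alpha)$, $\alpha\in\cR$, have thick walls. The convex
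subcomplex $K$ contains all chambers of $\Sigma_1$ through $A$, and $K\cap L=\kappa$. Its boundary roots are among
the $\theta(\alpha)$. So Proposition~\ref{chamber} yields an apartment $\Sigma'$ with $\Sigma_1\cap\Sigma'=K$, and
(1) follows. Let $\psi:\Sigma_1\to\Sigma'$ be the isomorphism fixing $K$, and put $\varphi=\psi\theta$.

For (2) it suffices to show that $\Sigma''\cap\Sigma_1\subseteq K$. If not, then a gallery in this intersection,
starting at $E$, contains adjacent chambers $Y\in K$ and $Z\notin K$. Their common panel $P$ lies on the wall of
some $\theta(\alpha)$, and hence on the wall of $\varphi(\alpha)$. By assumption $\Sigma''$ contains a chamber of
$\Sigma'$ outside $\varphi(\alpha)$, and so it contains the projection $\psi(Z)$ of this chamber onto $P$. As
$Z\notin\Sigma'$, the apartment $\Sigma''$ has three chambers $Y,Z,\psi(Z)$ through $P$, which is absurd.

It remains to treat the case where some wall through $A$ is not thick. Let $\alpha$ cut $L$, choose $B\in L$
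outside $\alpha$, and let $r$ be the reflection in a wall $M\supseteq L$ of $\Sigma$ which is not thick. The walls
of $\alpha$ and $r\alpha$ may then have different thicknesses, so we prescribe the image of $X$ in another way. Apply
the preceding two paragraphs to the unadjusted $\theta$ and the chamber $\theta(X)$, whose hypotheses hold by
Lemma~\ref{transport}. This gives $\Sigma'$ satisfying (1), and an isomorphism $\varphi_0:\Sigma\to\Sigma'$ which
satisfies (2) with any chamber of $\Lambda'$ in the role of $E$, since $K$ contains all these chambers. The
isomorphism $\varphi_0g$ fixes $\kappa$ and maps $X$ to $E$, and $\varphi_0g$ satisfies (2) for the family
$g^{-1}\cR$. Thus, in this case, we obtain the lemma with $\cR$ replaced by $g^{-1}\cR$ in~(2). \qed

\begin{remark}\rm\label{proviso}
To be precise, the proof establishes Main Lemma~\ref{main} as stated when all walls through $A$ are thick, and
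otherwise with $\cR$ replaced in (2) by its image under an automorphism of $\Sigma$ fixing $L$. Assertion (1) holds
in all buildings, and it is the only part used in this section. Assertion (2) is used only in
Section~\ref{incomplete}, where $\Delta$ is thick.
\end{remark}

We can now reduce the problem to the link.

\begin{theorem}\label{reduction}
There is an apartment $\Sigma'$ with $\kappa=\Sigma\cap\Sigma'$ if and only if Condition {\rm(a)} holds and each
$\Gamma_i$ has an apartment disjoint from $\Lambda_i$.
\end{theorem}

\proof The second condition says that $\Delta_A$ has an apartment $\Lambda'$ disjoint from $\Sigma_A$. If both
conditions hold, take $\Sigma'$ as in Main Lemma~\ref{main}(1). By Proposition~\ref{support} we have
$\Sigma\cap\Sigma'\subseteq L$, so $\Sigma\cap\Sigma'=L\cap\Sigma'=\kappa$.

Conversely, let $\kappa=\Sigma\cap\Sigma'$. As $A$ is maximal in $\kappa$, the links $\Sigma_A$ and $\Sigma'_A$ are
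disjoint. By Lemma~\ref{transport}, some apartment $\Sigma_1\supseteq L$ shares a chamber through $A$ with
$\Sigma'$; let $\theta:\Sigma\to\Sigma_1$ be as in that lemma. Put $K=\Sigma_1\cap\Sigma'$. Then
$K\cap L=\Sigma'\cap L=\kappa$. So $\kappa$ is the intersection of $L$ and those boundary roots of $K$ in $\Sigma_1$
which cut $L$. Their walls are thick by Proposition~\ref{chamber}. Applying $\theta^{-1}$, we obtain (a). \qed

It remains to decide when an irreducible building $\Gamma$ has an apartment disjoint from a given apartment
$\Lambda$. The next observation is essentially contained in the proof of \cite[Main Lemma~4.2]{AVM}.

\begin{lemma}\label{wall}
Let $M$ be a wall of $\Gamma$ disjoint from $\Lambda$, and let $\alpha_1,\alpha_2$ be roots with wall $M$ whose union
is an apartment. If both contain vertices of $\Lambda$, then each contains exactly one, and these two vertices are
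opposite.
\end{lemma}

\proof In the Tits cone of $\alpha_1\cup\alpha_2$, the intersection with $\Lambda$ is a convex cone that meets the
hyperplane of $M$ only in $0$. If $x\in\alpha_1$ and $y\in\alpha_2$ are vertices of $\Lambda$, then a segment
joining their rays crosses this hyperplane, necessarily in $0$. So $x$ and $y$ are opposite. As a vertex has at
most one opposite, the lemma follows. \qed

\begin{prop}\label{disjoint}
Let $\Gamma$ be thick and irreducible. Then $\Gamma$ has an apartment disjoint from $\Lambda$, unless $\Gamma$ has
rank one and exactly three vertices.
\end{prop}

\proof Rank one is clear, so let the rank be $m\geq2$. By Proposition~\ref{chamber}, some apartment $\Lambda'$
meets $\Lambda$ precisely in a chamber $X$ and its faces. Realize $\Lambda'$ in the Tits cone with $X$ as the
fundamental chamber. Number the Coxeter generators $s_1,\ldots,s_m$ so that each $s_k$ with $k>1$ is joined in the
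diagram to an earlier one. By induction on $k$, the root vector $s_k\cdots s_2e_{s_1}$ is a combination of
$e_{s_1},\ldots,e_{s_k}$ with strictly positive coefficients. For $k=m$ its wall $M$ therefore contains no vertex of
$X$. So $M$ is disjoint from $\Lambda$.

Let $\alpha_1$ be the root of $\Lambda'$ with wall $M$ that contains $X$. By Proposition~\ref{roots} there are
further roots $\alpha_2,\alpha_3$ with wall $M$ such that any two of the three form an apartment. Since $\alpha_1$
contains at least two vertices of $\Lambda$, Lemma~\ref{wall} shows that $\alpha_2\cup\alpha_3$ is disjoint from
$\Lambda$. \qed

\emph{Proof of Theorem~\ref{thick}.} In a thick building, (a) is automatic. Two apartments of a rank one building
with three vertices always meet. So the first assertion follows from Theorem~\ref{reduction} and
Proposition~\ref{disjoint}.

For the second, choose apartments $\Lambda_i',\Lambda_i''$ of $\Gamma_i$ such that no vertex lies in all of
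$\Lambda_i,\Lambda_i',\Lambda_i''$. If $\Gamma_i$ consists of three vertices, take its other two apartments;
otherwise use Proposition~\ref{disjoint}. Main Lemma~\ref{main}(1) gives apartments $\Sigma',\Sigma''$, both meeting
$L$ in $\kappa$, whose links at $A$ are the joins of the $\Lambda_i'$ and of the $\Lambda_i''$. Then $A$ is maximal
in the convex subcomplex $\Sigma\cap\Sigma'\cap\Sigma''$. This subcomplex therefore lies in $L$, and so equals
$\kappa$. \qed

For buildings that are not thick we use Scharlau's structure theorem \cite{Scharlau}; see also
\cite[Section~3.7]{KL} and \cite[Section~3]{Kramer}. It states that the metric realization of a spherical building
$\Gamma$ is the spherical join of a sphere $\mathbb{S}$ and a thick spherical building $\Theta$, either of which may
be empty. The apartments of $\Gamma$ are the joins of $\mathbb{S}$ with the apartments of $\Theta$. The thick walls
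of $\Gamma$ are the joins of $\mathbb{S}$ with the walls of $\Theta$, and corresponding walls have the same
thickness.

\emph{Proof of Theorem~\ref{mr1}.} Let $\Gamma=\Gamma_i$ and $\Lambda=\Lambda_i$. By Theorem~\ref{reduction}, we
must show that $\Gamma$ has an apartment disjoint from $\Lambda$ if and only if it satisfies the condition in (b)
or (c), respectively.

\textbf{Case I: $\Gamma$ is spherical.} With the above notation, $\mathbb{S}$ is the intersection of the thick
walls of $\Lambda$, and it lies in every apartment. So the first condition in (b), which says that $\mathbb{S}$ is
empty, is necessary. Assume that it holds. Applying Proposition~\ref{disjoint} to the factors of $\Theta$, we see
that a disjoint apartment exists if and only if no factor of $\Theta$ consists of three vertices. A wall of a
Coxeter complex is perpendicular to all other walls exactly when it comes from a factor of rank one. So this is the
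second condition in (b).

\textbf{Case II: $\Gamma$ is not spherical.} An apartment disjoint from $\Lambda$ is not all of $\Gamma$. Since
$\Gamma$ is gallery connected, this apartment has a thick wall, and that wall is disjoint from $\Lambda$.
Conversely, let $M$ be a thick wall disjoint from $\Lambda$, and take three roots with wall $M$ that pairwise form
apartments. By Lemmas~\ref{noopp} and~\ref{wall}, at most one of them contains a vertex of $\Lambda$. Two of them
therefore form an apartment disjoint from $\Lambda$. \qed

\section{Incomplete systems of apartments}\label{incomplete}

In this section $\Delta$ is thick. Recall that a set of apartments is a system of apartments if and only if any two
chambers lie in one of its members. So we look for two chambers such that \emph{every} apartment containing them
meets $\Sigma$ in $\kappa$. We first do this in the factors of the link.

\begin{lemma}\label{pair}
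Let $\Gamma$ be a thick irreducible building which does not consist of three vertices, and let $\Lambda$ be an
apartment of $\Gamma$. Then $\Gamma$ has chambers $E,F$ such that every apartment containing both is disjoint from
$\Lambda$.
\end{lemma}

\proof If $\Gamma$ is spherical, take two opposite chambers in an apartment given by Proposition~\ref{disjoint};
they lie in no other apartment. If $\Gamma$ is a tree, take a vertex outside $\Lambda$ and two edges at this vertex
which do not lead towards $\Lambda$.

Now let $\Gamma$ be non-spherical of rank at least $3$, and use induction on the rank. Choose a node $s$ whose
removal leaves the diagram connected, and a panel $P\in\Lambda$ of cotype $s$. Let $M$ be the wall of $\Lambda$
through $P$, with roots $\alpha_1,\alpha_2$. Let $P\cup\{x\}$ be a chamber outside $\Lambda$, and let $\alpha_3$ be a
root with wall $M$ containing it. Then $x\notin\Lambda$, and the apartments $\alpha_1\cup\alpha_3$ and
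$\alpha_2\cup\alpha_3$ have the same link at $x$. The link of $x$ in $\Gamma$ is thick and irreducible of rank at
least $2$. By induction there are chambers $E,F$ through $x$ such that, for every apartment $\Lambda'$ containing
them, the link of $x$ in $\Lambda'$ is disjoint from that common link. By Proposition~\ref{support} and
Lemma~\ref{noopp}, the only vertex of $\Lambda'\cap(\alpha_j\cup\alpha_3)$ is $x$, for $j=1,2$. Hence $\Lambda'$ is
disjoint from $\Lambda$. \qed

The next lemma allows us to move an enclosing pair further apart around $A$.

\begin{lemma}\label{reflect}
Suppose that $(C,D)$ encloses $\kappa$. Let $r$ be the reflection in a wall of $\Sigma$ which contains $A$ and does
not separate $C$ from $D$. Then $(C,rD)$ encloses $\kappa$.
\end{lemma}

\proof Take a family of roots as in the definition, and replace each member $\alpha$ containing $C$ by $r\alpha$.
Since $r$ fixes $L$ pointwise, the intersection with $L$ is unchanged. No member of the new family contains both
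$C$ and $rD$.

It remains to show that $\kappa\subseteq\conv(C,rD)$. Let $c,d$ be interior points of $C,D$ in the Tits cone, and
let $e$ be the root vector of $r$ with $c(e)>0$ and $d(e)>0$. Suppose that the root given by a root vector $f$
contains $C$ and $rD$, but not the vertex of $\kappa$ spanned by $x$. Since $x(e)=0$, we have
$$c(f)>0,\qquad d(rf)>0,\qquad x(f)=x(rf)<0.$$
Write $f-rf=\lambda e$. If $\lambda\geq0$, then $d(f)>0$. If $\lambda\leq0$, then $c(rf)>0$. So the root given by
$f$ or by $rf$ contains $C$ and $D$ but not $\kappa$, a contradiction. \qed

\emph{Proof of Theorem~\ref{mr2}.} (II)$\Rightarrow$(I). Applying Lemma~\ref{pair} to each $\Gamma_i$, we find
chambers $E,F_0\supseteq A$ such that every apartment containing both has its link at $A$ disjoint from
$\Sigma_A$. Let $J$ be the cotype of $A$, let $(C,D)$ enclose $\kappa$, and put
$$u=\delta(E,F_0),\qquad w=\delta(\proj_AC,\proj_AD).$$
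Both elements lie in $W_J$. There is a $v\in W_J$ with $v\geq w$ in the Bruhat order and
$\ell(v)=\ell(u)+\ell(u^{-1}v)$. Indeed, start with $u$, run through a reduced word for $w$, and multiply on the
right by each letter that increases the length. The result is at least $w$ by the lifting property
\cite[Proposition~2.2.7]{BB}.

Identify the chambers of $\Sigma$ with $W$ so that $\proj_AC=1$ and $\proj_AD=w$. If $t\in W_J$ is a reflection with
$\ell(tw)>\ell(w)$, then its wall contains $A$ and does not separate $C$ from $D$. By Lemma~\ref{reflect} we may
replace $D$ by $tD$, which replaces $w$ by $tw$. Since $v\geq w$, finitely many such steps lead to $w=v$.

Choose a chamber $F\supseteq A$ with $\delta(F_0,F)=u^{-1}v$. Then $\delta(E,F)=v$ and $F_0\in\conv(E,F)$. Let
$\Lambda'$ be an apartment of $\Delta_A$ containing $E$ and $F$. Apply Main Lemma~\ref{main} with $X=\proj_AC$ and
with a family $\cR$ witnessing that $(C,D)$ encloses $\kappa$. We obtain $\varphi:\Sigma\to\Sigma'$, and we put
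$C'=\varphi(C)$ and $D'=\varphi(D)$. Then $\proj_AC'=E$. Also $\proj_AD'=F$, since $F$ is the only chamber of
$\Sigma'$ at Weyl distance $v$ from $E$.

Any system of apartments has a member $\Sigma''$ containing $C'$ and $D'$. It contains
$\conv(C',D')\supseteq\varphi(\kappa)=\kappa$. Hence it contains $A$, then $E$ and $F$, and then $F_0$. So
$\Sigma''_A$ is disjoint from $\Sigma_A$, and $\Sigma\cap\Sigma''\subseteq L$ by Proposition~\ref{support}. For each
$\alpha\in\cR$, one of $C',D'$ lies outside $\varphi(\alpha)$. Thus Main Lemma~\ref{main}(2) gives
$\Sigma\cap\Sigma''=\kappa$.

(I)$\Rightarrow$(II). By Theorem~\ref{thick}, $\kappa$ is not exceptional. In the manner of
\cite[Section~5]{AVM}, consider the set of all apartments whose intersection with $\Sigma$ is not $\kappa$. It
contains $\Sigma$, so by (I) it is not a system of apartments. Hence there are chambers $C',D'$ such that every
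apartment containing both meets $\Sigma$ in $\kappa$. By Proposition~\ref{chamber}, $H=\conv(C',D')$ is the
intersection of two apartments, and so $\kappa\subseteq H$. In particular $E=\proj_AC'$ lies in $H$. Let $\Sigma_1$
be an apartment containing $L$ and $E$, and let $\theta:\Sigma\to\Sigma_1$ be as in Lemma~\ref{transport}.

By Zorn's lemma there is a maximal set $\cM$ of chambers of $\Sigma_1$ such that $\cM\cup\{C',D'\}$ satisfies
$(\star)$. Let $\Sigma'$ be an apartment containing $\cM\cup\{C',D'\}$, and put $K=\Sigma_1\cap\Sigma'$. Then
$E\in K$, the set of chambers of $K$ is $\cM$, and $K\cap L=\Sigma'\cap L=\kappa$.

We claim that no boundary root $\beta$ of $K$ in $\Sigma'$ contains both $C'$ and $D'$. Indeed, the wall of $\beta$
has a panel $P$ lying in exactly one chamber of $K$. Let $Z$ be the other chamber of $\Sigma_1$ through $P$. By
Proposition~\ref{roots}, some apartment contains $\beta\supseteq K$ and $Z$. If $C',D'\in\beta$, this contradicts
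the maximality of $\cM$.

Let $\psi:\Sigma'\to\Sigma_1$ be the isomorphism fixing $K$, and put $\chi=\theta^{-1}\psi$. Then $\chi$ fixes
$\kappa$ pointwise, so $\kappa\subseteq\conv(\chi(C'),\chi(D'))$. Moreover $\chi(K)\cap L=\theta^{-1}(K\cap L)=\kappa$.
By the claim, $\chi(K)$ is an intersection of roots none of which contains both $\chi(C')$ and $\chi(D')$. So this
pair encloses $\kappa$. \qed

\emph{Proof of Corollary~\ref{cor}.} (1) An enclosed subcomplex is finite. Conversely, let $\kappa$ be finite. For
the types in question, each finite set of chambers of $\Sigma$ lies in the convex hull of two chambers (compare
\cite{Cap}). To see this, take opposite chambers in the spherical components, and chambers far out in two opposite
regular directions in the affine ones. So the convex hull $K$ of $\kappa$ and a chamber $X\supseteq A$ of $\Sigma$ is
finite. Each root containing $\kappa$ but not $L$ contains $X$, and hence $K\cap L=\kappa$. Choose $C,D\in\Sigma$
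such that $\conv(C,D)$ contains $K$ and all chambers of $\Sigma$ adjacent to a chamber of $K$. No boundary root of $K$
contains both $C$ and $D$, so $(C,D)$ encloses $\kappa$. Now apply Theorem~\ref{mr2}.

(2) This follows at once from Lemma~\ref{pair}. \qed

\end{document}
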